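\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal bounds for the deviation of a gradually varying mean]{How large is the deviation of a gradually varying mean? Confidence bounds that are optimal function by function}
\author{Claude}
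\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the model $X_{i,n}=\mu(i/n)+\eps_{i,n}$ with dependent, non-stationary errors, and let $d_\infty$ be the maximal deviation of $\mu$ from a benchmark. We determine how accurately $d_\infty$ can be bounded, with coverage over a H\"older ball of smoothness $\beta$, at each individual function in the interior of the ball. A single upper confidence bound, which involves no bandwidth selection and no estimate of the extremal set, is asymptotically as accurate as the best bound designed for the true function. This holds with the exact constant whenever the optimal accuracy is of larger order than the pointwise rate, and up to a constant otherwise. In the former range, the hypothesis of a relevant deviation therefore admits a test with asymptotic efficiency one against all such alternatives simultaneously. We also obtain two-sided intervals of optimal length and optimal confidence bounds for the time of the first relevant deviation. Finally, we find the exact minimax risk for estimating $d_\infty$ for every $\beta>0$, extending a theorem of Lepskii for $\beta\le1$.
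\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

When the mean of a time series drifts slowly, the question is rarely whether it is exactly constant. What matters is how far it moves from a reference value, such as a historical average temperature or the target of a production process. In the model
\begin{equation}\label{model}
X_{i,n}=\mu(i/n)+\eps_{i,n},\qquad i=1,\dots,n,
\end{equation}
\citet{BDH} measure this distance by
\[
d_\infty=d_\infty(\mu)=\max_{t\in T}|\mu(t)-g(\mu)|,
\]
where $T=[x_0,x_1]\subset[0,1]$ and $g(\mu)$ is a benchmark. They test the hypothesis $d_\infty\le\Delta$, and they improve on the test derived from a confidence band by estimating the set $\Ec$ of points where the maximum is attained. Related procedures are based on the mass excess \citep{DW} and on multiscale statistics \citep{BD}.

Such tests bound $d_\infty$ from below. To report the size of the deviation, or to certify that the mean has stayed in its corridor, an upper bound is needed as well. The corresponding hypotheses are
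\begin{equation}\label{equiv}
H_0: d_\infty\ge\Delta\qquad\text{vs.}\qquad H_1:d_\infty<\Delta .
\end{equation}
Hypotheses of this form are studied by \citet{DMVB} for parametric curves and by \citet{Hei} for stable subintervals in model \eqref{model}. A narrow spike is invisible in the data, so an upper bound with uniform coverage requires a known smoothness class \citep[compare][]{Don88,Low}. We use a H\"older ball with exponent $\beta$ and constant $L$.

The work of \citet{BDH} suggests that the attainable accuracy depends on the shape of $\mu$ near $\Ec$. This raises two questions. How short can a confidence interval for $d_\infty$ be at a given $\mu$, if it must be valid on the whole ball? And can one procedure attain this length for all $\mu$? We obtain the following answers.

\begin{enumerate}
\item One test for \eqref{equiv} has asymptotic efficiency one at every alternative in the interior of the ball, relative to the best test tailored to that alternative. The only restriction is that $\Delta-d_\infty$ be large compared with $n^{-\beta/(2\beta+1)}$. Nothing is assumed about $\Ec$ (Section~\ref{sec3}).
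\item One interval has optimal length up to constants at every such function. If the optimal length is of larger order than $n^{-\beta/(2\beta+1)}$, the interval attains the exact constant along almost all sample sizes, and along all of them when $\Ec$ is regular (Section~\ref{sec4}). For example, let $\beta=1$ and let the long-run variance be $\sigma^2$. The optimal length is then asymptotic to
\[
\Big(\frac{L\sigma^2\log n}{n}\Big)^{1/3}\ \text{ at a plateau},\qquad
\Big(\frac{L\sigma^2\log n}{2n}\Big)^{1/3}\ \text{ at a quadratic peak}.
\]
The narrowest confidence band of fixed width gives twice the first value in both cases.
\item The same construction gives optimal lower confidence bounds for the time of the first relevant deviation (Section~\ref{sec5}).
\item It also gives the exact minimax risk for estimating $d_\infty$, for all $\beta>0$ (Section~\ref{sec6}). For the maximum of a signal in white noise, this problem was solved by \citet{Lep} when $\beta\le1$.
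\end{enumerate}

Confidence intervals have been evaluated at individual functions since \citet{Pratt}. For linear functionals we refer to \citet{CLX} and \citet{AK}. The closest result for an extremum is due to \citet{CCZ}, who treat the minimum of a convex function up to constant factors. \citet{WBS} study the local minimax error of optimising a H\"older function up to logarithmic factors, whereas the effects studied here lie in the logarithm and its constant. Exact worst-case constants in the sup-norm were found by \citet{Kor} and \citet{Don94} for estimation, and by \citet{LT} and \citet{DS} for testing. Bounds for a maximum that adapt to the near-maximisers were proposed by \citet{CLR} and \citet{ZF}; see also \citet{SB} for the mean of a selected coordinate.

Our upper bound combines the intersection--union principle \citep{Ber} with confidence regions defined by partial sums of residuals \citep{DKM}. The new point is to use a region that is anchored at a single time point, and is so tight that it ignores multiplicity altogether. Such a region contains a function far from $\mu$ only where the noise imitates a smooth perturbation of $\mu$. We show that the perturbations which the noise does imitate somewhere are, to first order, exactly those that no valid procedure can exclude. All proofs are given in the appendix.

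\section{The general problem and mathematical preliminaries}\label{sec2}

Fix $\beta,L,M>0$ and $\alpha\in(0,1)$. Put $\ell=\lceil\beta\rceil-1$, $\gamma=\beta-\ell\in(0,1]$ and
\[
[f]=\sup_{x\ne y}\frac{|f^{(\ell)}(x)-f^{(\ell)}(y)|}{|x-y|^{\gamma}},\qquad
\Sigma=\big\{f\in C^\ell[0,1]:\ [f]\le L,\ \|f\|_\infty\le M\big\}.
\]
Coverage is required on all of $\Sigma$. Accuracy is evaluated at functions in $\vartheta\Sigma$, where $\vartheta\in(0,1)$ is arbitrary and is not used by any procedure. We write
\[
h_n=n^{-1/(2\beta+1)},\qquad s_n=h_n^\beta=(nh_n)^{-1/2},\qquad p=2+1/\beta,
\]
so that $s_n$ is the rate for estimating $\mu$ at one point. Lebesgue measure is denoted by $\lambda$, and $x_0<x_1$.

The benchmark is $g(\mu)=c_0+\int_0^1w\mu$, with a known constant $c_0$ and a known function $w$ of bounded variation. This covers a fixed target, the overall mean, and the mean over a reference period. We put $d=\mu-g(\mu)$ and $\hat g_n=c_0+n^{-1}\sum_iw(i/n)X_{i,n}$.

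\begin{assumption}\label{ass}
There are a Lipschitz function $\sigma:[0,1]\to(0,\bar\sigma]$ and, for each $n$, independent standard normal variables $V_1,\dots,V_n$ on a suitable probability space, such that
\[
\max_{k\le n}\Big|\sum_{i\le k}\{\eps_{i,n}-\sigma(i/n)V_i\}\Big|=o_\pr\big(n^{\beta/(2\beta+1)}\big).
\]
\end{assumption}

This assumption is in force throughout. For the locally stationary errors in Assumption~6.1 of \citet{BDH}, the left-hand side is $o_\pr(n^{1/4}\log^2n)$ by Proposition~5 of \citet{Zhou}, where $\sigma^2(t)$ is the long-run variance. These errors are therefore covered if $\beta>1/2$. We speak of the \emph{Gaussian model} if $\eps_{i,n}=\sigma(i/n)V_i$; it is covered for every $\beta$. The function $\sigma$ is unknown. For simplicity we take the crude bound $\bar\sigma$ as known, but see Remark~\ref{rem:sigma}.

A confidence set $C_n$ is called \emph{honest} if
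\[
\liminf_{n\to\infty}\inf_{f\in\Sigma}\pr_f\big(d_\infty(f)\in C_n\big)\ge1-\alpha .
\]

We now define the quantity that governs the problem. Choose the integer $\nu$ with $2^{-\nu}\le h_n<2^{1-\nu}$. The non-empty sets $T_j=T\cap[(j-1)2^{-\nu},j2^{-\nu}]$, $1\le j\le 2^\nu$, are called \emph{cells}. Let $\sigma_j=\sigma(\min T_j)$ and $m_j=\max_{T_j}|d|$. For $\Delta\ge d_\infty$ put
\begin{equation}\label{defD}
D_j(\Delta)=\frac{n}{2\sigma_j^2}\inf\Big\{\|f-\mu\|_2^2:\ f\in\Sigma,\ \max_{T_j}|f-g(\mu)|\ge\Delta\Big\},
\end{equation}
with $\inf\emptyset=\infty$. This is the Kullback--Leibler cost of a relevant deviation in the $j$th cell. For $\tau>0$ define
\begin{equation}\label{defG}
\Gamma_n(\Delta,\tau)=\sum_je^{-\tau D_j(\Delta)},\qquad
\delta_n(\tau)=\sup\{\delta\ge0:\Gamma_n(d_\infty+\delta,\tau)\ge1\},
\end{equation}
and let $\delta_n=\delta_n(1)$. The parameter $\tau$ has the same effect as replacing $\sigma^2$ by $\sigma^2/\tau$. All these quantities depend on $\mu$. We allow $\mu=\mu_n$ to vary with $n$, which makes our results uniform in $\mu$.

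\section{An upper confidence bound and its optimality}\label{sec3}

Let $Y_n(t)=n^{-1}\sum_{i\le nt}X_{i,n}$ and $q=\{\log(8/\alpha)/2\}^{1/2}$. For $t\in T$ define
\begin{equation}\label{defC}
\Cc_n(t)=\Big\{f\in\Sigma:\ \Big|Y_n(x)-Y_n(t)-\int_t^xf\Big|\le q\bar\sigma s_n(h_n+|x-t|)\ \text{ for all }x\in[0,1]\Big\}.
\end{equation}
Thus the cumulated residuals, started at $t$, have to stay below a linear boundary in absolute value. With $\sup\emptyset=0$, put
\[
\hat d_n^+(t)=s_n+\sup_{f\in\Cc_n(t)}|f(t)-\hat g_n|,\qquad \hat d_n^+=\sup_{t\in T}\hat d_n^+(t).
\]
Each value $\hat d_n^+(t)$ is obtained by maximising and minimising a linear functional over a convex set.

\begin{proposition}\label{prop:cov}
We have $\liminf_n\inf_{\mu\in\Sigma}\inf_{t\in T}\pr_\mu\big(|d(t)|\le\hat d_n^+(t)\big)\ge1-\alpha/2$.
\end{proposition}

Choosing $t\in\Ec$ shows that $[0,\hat d_n^+]$ is honest. In particular, the test that rejects $H_0$ in \eqref{equiv} if
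\begin{equation}\label{test}
\hat d_n^+<\Delta
\end{equation}
has asymptotic level $\alpha$, uniformly over $\Sigma$. Our main result shows that $\Gamma_n$ separates the alternatives detected by this test from those that cannot be detected at all.

\begin{theorem}\label{thm:main}
Let $\mu_n\in\vartheta\Sigma$ and $\{\Delta_n-d_\infty(\mu_n)\}/s_n\to\infty$. The interval $T$ may depend on $n$.
\begin{enumerate}
\item If $\Gamma_n(\Delta_n,\tau)=O(1)$ for some $\tau<1$, then $\pr_{\mu_n}(\hat d_n^+<\Delta_n)\to1$.
\item If $\liminf_n\Gamma_n(\Delta_n,\tau)>0$ for some $\tau>1$, then in the Gaussian model all rejection regions $\Ac_n$ satisfy
\[
\pr_{\mu_n}(\Ac_n)\le\sup\{\pr_f(\Ac_n):\ f\in\Sigma,\ d_\infty(f)=\Delta_n\}+o(1).
\]
\end{enumerate}
\end{theorem}

The theorem has a consequence that can be stated without reference to $\Gamma_n$.

\begin{corollary}\label{cor:eff}
Let $\mu_n$ and $\Delta_n$ be as in Theorem~\ref{thm:main}, and let $\eta>0$. Consider any tests for \eqref{equiv} with $\Delta=\Delta_n$ that have asymptotic level $\alpha$, uniformly over $\Sigma$, in the Gaussian model with variance $(1+\eta)\sigma^2$. They may be designed with knowledge of $\mu_n$ and $\sigma$. If the lower limit of their power at $\mu_n$ in that model exceeds $\alpha$, then the power of the test \eqref{test} at $\mu_n$ tends to one under Assumption~\ref{ass}.
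\end{corollary}

The test \eqref{test} thus adjusts itself to the size of the near-extremal set, to the local shape of $\mu$ and to the function $\sigma$, although it estimates none of them.

\begin{remark}\label{rem:nonG}
The lower bound is not specific to Gaussian errors. Assumption~\ref{ass} does not require exact centring. Suppose that a test has asymptotic level $\alpha$, uniformly over $\Sigma$, for each error array satisfying this assumption. Then, in the situation of Theorem~\ref{thm:main}(2), its power at $\mu_n$ is at most $\alpha+o(1)$ for each such array.
\end{remark}

\section{Two-sided confidence intervals}\label{sec4}

A lower confidence limit is built from estimators of the cell maxima $m_j$. For $R\in\{1,2,4,\dots\}$ with $Rh_n\le1$, choose an interval of length $Rh_n$ in $[0,1]$ that contains $T_j$, and split it into $\ell+1$ equal parts. Let $P_{j,R}$ be the polynomial of degree at most $\ell$ whose integral over each part equals the corresponding increment of $Y_n$. It exists and is unique, because a non-zero polynomial of this degree cannot have a zero inside each part. If $Y_n$ is replaced by $\int_0^{\cdot}\mu$, Taylor's formula shows that the polynomial differs from $\mu$ on the interval by at most $b_\beta LR^\beta s_n$, where $b_\beta$ depends only on $\beta$. With $M'=\sup_{f\in\Sigma}d_\infty(f)$, put
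\[
\hat m_j=M'\wedge\min_R\Big\{\max_{T_j}|P_{j,R}-\hat g_n|+b_\beta LR^\beta s_n\Big\},\qquad \hat m=\max_j\hat m_j .
\]
For a constant $K>0$ define
\begin{align*}
\hat l_1&=s_n\log\frac{\sum_j\exp(2\hat m_j/s_n)}{\sum_j\exp(\hat m_j/s_n)}-Ks_n,\\
\hat l_2&=\hat m-s_n\hat y,\qquad
\hat y=\inf\Big\{y\ge K:\ \sum_j\exp\Big(-\frac1K\Big(y+\frac{\hat m-\hat m_j}{s_n}\Big)^p\Big)\le1\Big\}.
\end{align*}
Our interval is $\hat I_n=[\hat d_n^-,\hat d_n^+]$, where $\hat d_n^-=\hat l_1\vee\hat l_2$. The statistic $\hat l_1$ combines two soft maxima, a device used for functional data by \citet{Bas}. The statistic $\hat l_2$ is a union bound weighted by empirical gaps, in the spirit of \citet{ZF}. The growth of the near-extremal set enters through
\[
\Omega_n=\log\frac{\Psi_n(1)}{\Psi_n(2)}\ge0,\qquad \Psi_n(a)=\sum_j\exp\{-a(d_\infty-m_j)/s_n\}.
\]

\begin{theorem}\label{thm:CI}
Let $K$ be sufficiently large, depending only on $\alpha,\beta,L,M'$ and $\bar\sigma$. Let $\mu_n\in\vartheta\Sigma$, and let $C_n$ be any honest confidence set in the Gaussian model.
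\begin{enumerate}
\item The interval $\hat I_n$ is honest, and $d_\infty-\hat d_n^-\le s_n\Omega_n+O_\pr(s_n)$.
\item There is a constant $\tau_0>0$, not depending on $(\mu_n)$, such that $\lambda(\hat I_n)\le3\delta_n(\tau_0)+O_\pr(s_n)$. For every $\tau>1$, in the Gaussian model,
\[
\liminf_{n\to\infty}\frac{\E_{\mu_n}\lambda(C_n)}{\delta_n(\tau)+s_n}>0 .
\]
\item Suppose that
\begin{equation}\label{reg}
(1+\Omega_n)s_n=o(\delta_n).
\end{equation}
Then $\lambda(\hat I_n)\le(1+o_\pr(1))\delta_n$, whereas in the Gaussian model
\[
\liminf_{n\to\infty}\pr_{\mu_n}(d_\infty+\theta\delta_n\in C_n)\ge1-\alpha\qquad\text{for all }\theta\in[0,1).
\]
\end{enumerate}
\end{theorem}

Part (2) states that $\hat I_n$ is always optimal up to constant factors in the length and in the noise level. Under \eqref{reg}, every honest interval has length at least $\theta\delta_n$ with probability at least $1-2\alpha-o(1)$. Hence, for $\alpha<1/2$, the constant in part (3) cannot be improved at any single function.

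Since $\delta_n/s_n\to\infty$ as soon as the number of cells with $m_j\ge d_\infty-s_n$ tends to infinity, the remaining issue in \eqref{reg} is the size of $\Omega_n$. It is small for most $n$, whatever $\mu$ is.

\begin{proposition}\label{prop:avg}
For every fixed $\mu\in\Sigma$ and $N\ge2$ we have $\sum_{n\le N}\Omega_n/n\le C_\beta\log N$. In particular, if $\delta_n/s_n\to\infty$, then \eqref{reg} holds along a set of sample sizes of logarithmic density one.
\end{proposition}

For regular extremal sets, $\delta_n$ can be evaluated. Define
\[
A_\beta=\sup\{v(0):\ [v]\le1,\ \|v\|_2\le1\},\qquad
\rho_n(a)=L^{1/(2\beta+1)}\Big(\frac{2a\log n}{(2\beta+1)n}\Big)^{\beta/(2\beta+1)},
\]
where the supremum is over functions on $\R$. This is the optimal recovery constant of \citet{Don94}. For $\beta\le1$ it equals $\{(2\beta+1)(\beta+1)/(4\beta^2)\}^{\beta/(2\beta+1)}$.

\begin{corollary}\label{cor:expl}
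Let $\mu\in\vartheta\Sigma$ be $\lceil\beta\rceil$ times continuously differentiable. Suppose that $\Ec$ consists of finitely many disjoint compact intervals $E_i$. If $E_i$ has positive length, put $\kappa_i=\infty$. If $E_i=\{t_i\}$, suppose that $d_\infty-|d(t)|\asymp|t-t_i|^{\kappa_i}$ for $t\in T$ near $t_i$. If
\[
\sigma_\mu^2=\max_i\Big\{\Big(1-\frac{\beta}{\kappa_i}\Big)\max_{t\in E_i}\sigma^2(t)\Big\}>0,
\]
then \eqref{reg} holds and $\delta_n\sim A_\beta\rho_n(\sigma_\mu^2)$.
\end{corollary}

For constant $\sigma$, the minimax error of estimating $\mu$ in the sup-norm is $A_\beta\rho_n(\sigma^2)$ \citep{Kor,Don94}. An interval read off from a band of this half-width is at least twice as long as $\hat I_n$ in the situation of Corollary~\ref{cor:expl}, provided $d_\infty>0$. If $\delta_n=O(s_n)$, as for a quadratic peak and $\beta\ge2$, we prove optimality only up to constants.

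\begin{remark}\label{rem:sigma}
If $K$ is chosen non-decreasing in $\bar\sigma$, then $\hat I_n$ increases with $\bar\sigma$. Hence $\bar\sigma$ may be replaced by any statistic $\hat\sigma$ that lies between $\max\sigma$ and a constant with probability tending to one, uniformly over $\Sigma$. To obtain one, form means over blocks of length $h_n$, take differences of order $\ell+1$ within disjoint groups of $\ell+2$ consecutive blocks, and divide by $s_n\binom{2\ell+2}{\ell+1}^{1/2}$. By \eqref{approx} below, the results are, up to a uniform $o_\pr(1)$, independent normal variables with bounded means and variances $\sigma^2(t)+o(1)$. Average their squares over runs of length $\lceil h_n^{-1/2}\rceil$, and let $\hat\sigma^2$ be twice the largest average.
\end{remark}

\section{Bounding the time of the first relevant deviation}\label{sec5}

Let $\Delta>0$ and define
\[
t^*=\inf\{t\in T:|d(t)|\ge\Delta\},\qquad \hat t_n=\inf\{t\in T:\hat d_n^+(t)\ge\Delta\}.
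\]
\citet{BDH} give a rate of convergence for an estimator of $t^*$. Here we ask up to which time the absence of a relevant deviation can be certified. We call a lower bound $\tilde t_n$ honest if $\liminf_n\inf_{\mu\in\Sigma}\pr_\mu(\tilde t_n\le t^*)\ge1-\alpha$. By Proposition~\ref{prop:cov} with $t=t^*$, the bound $\hat t_n$ is honest.

The event $\{\tilde t_n>x\}$ is a test for \eqref{equiv} on $[x_0,x]$. Corollary~\ref{cor:eff} therefore compares $\hat t_n$ with every honest competitor, at arbitrary functions in $\vartheta\Sigma$. For regular crossings the comparison becomes explicit.

\begin{theorem}\label{thm:time}
Let $\mu\in\vartheta\Sigma$ be $\lceil\beta\rceil$ times continuously differentiable. Suppose that $t^*\in(x_0,x_1]$ and that $\Delta-|d(t)|\sim c_\kappa(t^*-t)^\kappa$ as $t\uparrow t^*$, where $\kappa,c_\kappa>0$.
\begin{enumerate}
\item If $\kappa\le\beta$, then $(t^*-\hat t_n)_+=O_\pr(s_n^{1/\kappa})$.
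\item If $\kappa>\beta$, then $(t^*-\hat t_n)_+\le(1+o_\pr(1))u_n$, where
\[
u_n=\Big\{\frac{A_\beta}{c_\kappa}\,\rho_n\big((1-\beta/\kappa)\sigma^2(t^*)\big)\Big\}^{1/\kappa}.
\]
In the Gaussian model, every honest $\tilde t_n$ satisfies $\limsup_n\pr_\mu(\tilde t_n>t^*-\theta u_n)\le\alpha$ for all $\theta\in(0,1)$.
\end{enumerate}
\end{theorem}

\section{The exact minimax risk for estimating the maximal deviation}\label{sec6}

The minimax risk is determined by a non-linear optimal recovery problem for functions on $\R$. Put
\[
B_\beta=\sup\{F(0):\ [F]\le1,\ [G]\le1,\ G\le0,\ \|F-G\|_2\le1\},\qquad
r_n=\tfrac12B_\beta\,\rho_n(\sigma_T^2),
\]
where $\sigma_T=\max_T\sigma$.

\begin{theorem}\label{thm:minimax}
\leavevmode
\begin{enumerate}
\item If $\hat d_n^+$ is computed with $q=\log\log n$, then for every $\eta>0$
\[
\sup_{\mu\in\Sigma}\pr_\mu\big(|\hat d_n^+-r_n-d_\infty|>(1+\eta)r_n\big)\to0 .
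\]
\item In the Gaussian model, $\inf_{\tilde d_n}\sup_{\mu\in\Sigma}\E_\mu|\tilde d_n-d_\infty|\sim r_n$, where the infimum is over all estimators.
\item We have $A_\beta\le B_\beta\le2^{1/(2\beta+1)}A_\beta$. The first inequality is an equality for $\beta\le1$, and the second for $\beta>2$.
\end{enumerate}
\end{theorem}

In part (1), $\sigma_T$ may be replaced by a uniformly consistent estimator. Relative to the estimation of the whole function in the sup-norm, the risk is smaller by the factor $1/2$ if $\beta\le1$, and by the factor $2^{-2\beta/(2\beta+1)}$ if $\beta>2$. For $1<\beta\le2$ we know no closed form for $B_\beta$.

\appendix
\section{Proofs}

\subsection{Preliminaries}

\emph{Units.} Unless stated otherwise, time is measured in units of $h_n$ and levels in units of $s_n$. Thus $f$ is replaced by $f(h_n\cdot)/s_n$ on $[0,\Lambda]$, where $\Lambda=1/h_n$. Similarly, $Y_n$ is replaced by $Y_n(h_n\cdot)/(s_nh_n)$ and $\sigma$ by $\sigma(h_n\cdot)$. The seminorm $[f]$ is unchanged, the bound $M$ becomes $M\Lambda^\beta$, and the factor $n$ in \eqref{defD} disappears. The grid has spacing in $(1/2,1]$, so there are at most $2\Lambda$ cells.

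We write $I(t,r)=[t-r,t+r]\cap[0,\Lambda]$ and $z_j^0=d_\infty-m_j$. The $L^2$-norm on $I$ is $\|\cdot\|_I$. Constants $c,C>0$ do not depend on $n$, $j$ or $\mu$. We fix a smooth even function $\phi:\R\to[0,1]$ that equals one on $[-1/2,1/2]$ and vanishes outside $[-1,1]$.

\emph{Gaussian approximation.} There are a Brownian motion $W$ and variables $e_n=o_\pr(1)$, not depending on $\mu\in\Sigma$, such that with $Z(x)=\int_0^x\sigma\,dW$, for all $x$ and $t$,
\begin{equation}\label{approx}
\Big|Y_n(x)-Y_n(t)-\int_t^x\mu-Z(x)+Z(t)\Big|\le e_n(1+|x-t|),\qquad|\hat g_n-g(\mu)|\le e_n .
\end{equation}
To see this, choose $W$ such that the $V_i$ are the standardised increments of $Z$ between design points. By Assumption~\ref{ass} and the Lipschitz continuity of $\sigma$, the noise part of $Y_n$ is uniformly within $o_\pr(1)$ of $Z$. In the original units, the Riemann sums of $\mu$ have error at most $C(n^{-1}+n^{-(\beta\wedge1)}|x-t|)=o(s_n)(h_n+|x-t|)$. Summation by parts gives $\hat g_n-g(\mu)=O_\pr(n^{-1/2}+n^{-(\beta\wedge1)})=o_\pr(s_n)$. In the Gaussian model these bounds also give $\E e_n^2\to0$.

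\emph{Elementary inequalities.} Taylor's formula and the equivalence of norms on polynomials of degree at most $\ell$ give, for every bounded interval $I$,
\begin{equation}\label{interp}
\sup_I|v^{(k)}|\le C|I|^{-k}\big(|I|^{-1/2}\|v\|_I+|I|^\beta[v]\big),\qquad 0\le k\le\ell .
\end{equation}
Consequently, if $\Pi$ averages over $k$ equal subintervals of $I$, then
\begin{equation}\label{bins}
\|v-\Pi v\|_I\le Ck^{-(\beta\wedge1)}\big(\|v\|_I+|I|^{\beta+1/2}[v]\big).
\end{equation}
For $f,\mu\in\Sigma$ we have
\begin{equation}\label{supL2}
\|f-\mu\|_\infty^p\le C\|f-\mu\|_2^2,\qquad |g(f)-g(\mu)|\le C\Lambda^{-1/2}\|f-\mu\|_2 .
\end{equation}
The first bound is \eqref{interp} on an interval of length $c\|f-\mu\|_\infty^{1/\beta}$, and the second is the Cauchy--Schwarz inequality. Finally, let $\mu\in\vartheta\Sigma$ and $z_j=\Delta-m_j\ge0$. Then, for large $n$,
\begin{equation}\label{Dbounds}
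D_j(\Delta)\ge cz_j^p,\qquad\text{and}\qquad D_j(\Delta)\le Cz_j^p\quad\text{if }z_j\le\log n .
\end{equation}
The lower bound follows from \eqref{supL2}. For the upper bound, add $\pm z_j\phi((\cdot-t)/(Cz_j^{1/\beta}))$ to $\mu$, where $t\in T_j$ satisfies $|d(t)|=m_j$. In particular, $\delta_n(\tau)=O((\log n)^{1/p})$.

The first lemma is a logarithmic cut-off argument. It joins two functions at an arbitrarily small cost in the H\"older constant.

\begin{lemma}\label{lem:cut}
For all $L',C_0,\eta>0$ there is a smooth $\chi:\R\to[0,1]$ with compact support and $\chi(0)=1$ that has the following property. Let $f_0,f_1$ be defined on an interval containing $0$, and put $v=f_1-f_0$. If $[f_0],[f_1]\le L'$ and $|v^{(k)}(0)|\le C_0$ for $k\le\ell$, then $[f_0+\chi v]\le L'+\eta$.
\end{lemma}

\begin{proof}
Take $\chi(x)=m^{-1}\sum_{i=1}^m\phi(2^{-i}x)$. At each $x$, at most one summand has non-zero derivatives. Hence $|\chi^{(k)}(x)|\le Cm^{-1}(1+|x|)^{-k}$ for $1\le k\le\ell+1$. By Taylor's formula, $|v^{(k)}(x)|\le C(1+|x|)^{\beta-k}$ for $k\le\ell$. We have $(f_0+\chi v)^{(\ell)}=S+Q$, where
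\[
S=(1-\chi)f_0^{(\ell)}+\chi f_1^{(\ell)},\qquad Q=\sum_{k=1}^\ell\binom\ell k\chi^{(k)}v^{(\ell-k)} .
\]
Since $|Q'(x)|\le Cm^{-1}(1+|x|)^{\gamma-1}$, integration gives $|Q(y)-Q(x)|\le Cm^{-1}|y-x|^\gamma$. For $|x|\le|y|$,
\begin{align*}
|S(y)-S(x)|&\le L'|y-x|^\gamma+|\chi(y)-\chi(x)|\,|v^{(\ell)}(x)|\\
&\le L'|y-x|^\gamma+\frac Cm\log\Big(1+\frac{|y-x|}{1+|x|}\Big)(1+|x|)^\gamma
\le\Big(L'+\frac{C}{\gamma m}\Big)|y-x|^\gamma,
\end{align*}
because $\log(1+u)\le u^\gamma/\gamma$. Now choose $m$ large.
\end{proof}

The next lemma is used for both the upper and the lower bound. It shows that a perturbation can be made local at almost no cost.

\begin{lemma}\label{lem:loc}
For each $\eta\in(0,1)$ there is $H\ge1$ such that the following holds for large $n$. Let $\mu\in\vartheta\Sigma$, $f\in\Sigma$, $1\le R\le\log n$ and $|a|\le R^\beta/H$. If $\|f-\mu\|_{I(t,HR)}\le R^{\beta+1/2}$, then there is $f^*\in\Sigma$ with
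\[
f^*(t)=f(t)+a,\qquad f^*=\mu\ \text{ outside }I(t,HR),\qquad\|f^*-\mu\|_2\le(1+\eta)R^{\beta+1/2}.
\]
\end{lemma}

\begin{proof}
Apart from the bound on $\|f^*\|_\infty$, the statement is invariant under translation and scaling, so let $t=0$ and $R=1$. Put $v=f-\mu$. By \eqref{interp} on an interval of length one, $|v^{(k)}(0)|\le C_0$ for $k\le\ell$, where $C_0$ does not depend on $H$. Choose $H'\ge1$ and then $\eps\in(0,1)$ such that
\[
(C_0+1)[\phi]H'^{-\beta}\le(1-\vartheta)L/2,\qquad \eps(C_0+1)\sqrt{H'}\,\|\phi\|_2\le\eta .
\]
By Lemma~\ref{lem:cut} there is $\chi$ with $[\mu+\chi v]\le L+\eps(1-\vartheta)L/2$. Take $H\ge H'\vee\eps^{-1}$ such that $[-H,H]$ contains the support of $\chi$, and set
\[
f^*=(1-\eps)(\mu+\chi v)+\eps\big\{\mu+(v(0)+a/\eps)\,\phi(\cdot/H')\big\}.
\]
The function in braces has seminorm at most $L-(1-\vartheta)L/2$, so $[f^*]\le L$. The three displayed properties follow directly. For general $R$ we have $\|f^*-\mu\|_\infty\le C_HR^\beta=o(\Lambda^\beta)$, and hence $f^*\in\Sigma$.
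\end{proof}

We next show that the local $L^2$-radius of $\Cc_n(t)$ has a Gaussian tail with the sharp constant.

\begin{lemma}\label{lem:key}
For $\eta\in(0,1)$ and $H\ge1$ there is $R_0\ge1$ such that the following holds for large $n$. For each cell $j$ and each $R\in[R_0(1+q)^{1/\beta},\log n]$ there is an event $E_{j,R}$ with
\[
\pr(E_{j,R})\le\exp\{-(1-\eta)R^{2\beta+1}/(2\sigma_j^2)\},
\]
such that on $\{e_n\le1\}\setminus E_{j,R}$, for every true mean $\mu\in\Sigma$,
\[
\|f-\mu\|_{I(t,HR)}\le R^{\beta+1/2}\qquad\text{for all }t\in T_j\text{ and }f\in\Cc_n(t).
\]
\end{lemma}

\begin{proof}
The interval $I=I(\min T_j,2HR)$ contains all the intervals $I(t,HR)$ with $t\in T_j$, and $R\le|I|\le4HR$. Fix a small $\eps>0$ and put $v=f-\mu$. By \eqref{bins} there is $k=k(\eps,H)$ such that averaging over $k$ equal subintervals $J$ of $I$ gives
\[
\|v-\Pi v\|_I\le\eps\|v\|_I+\eps R^{\beta+1/2}.
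\]
Let $Z(J)$ be the increment of $Z$ over $J$, and let $\zeta$ be the step function equal to $Z(J)/|J|$ on $J$. If $e_n\le1$, then \eqref{defC} and \eqref{approx} give $|\int_Jv-Z(J)|\le2(q\bar\sigma+1)(1+|I|)$. Therefore, for large $R_0$,
\[
\|\Pi v-\zeta\|_I\le C_{k,H}(1+q)R^{1/2}\le\eps R^{\beta+1/2}.
\]
It follows that $(1-\eps)\|v\|_I\le\|\zeta\|_I+2\eps R^{\beta+1/2}$. We may thus take $E_{j,R}=\{\|\zeta\|_I>(1-3\eps)R^{\beta+1/2}\}$.

Now $\|\zeta\|_I^2=\sum_JZ(J)^2/|J|$ is at most $\max_I\sigma^2=(1+o(1))\sigma_j^2$ times a chi-squared variable with $k$ degrees of freedom. The latter exceeds $x$ with probability at most $\eps^{-k/2}e^{-(1-\eps)x/2}$. Choose $\eps$ small and then $R_0$ large.
\end{proof}

The last preliminary is a standard mixture bound \citep[compare][]{LT,DS}.

\begin{lemma}\label{lem:mix}
Consider the Gaussian model. Let $f_0,\dots,f_N\in\Sigma$, where $N\to\infty$ and $N\le 2\Lambda$. Suppose that the functions $v_i=f_i-f_0$ are supported on disjoint intervals of length $O(\log n)$, and that $\frac12\|v_i/\sigma\|_2^2\le(1-\eta)\log N$ for a fixed $\eta\in(0,1)$. Then the total variation distance between $\pr_{f_0}$ and $N^{-1}\sum_{i=1}^N\pr_{f_i}$ tends to zero.
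\end{lemma}

\begin{proof}
The design points have spacing $1/(nh_n)$. By \eqref{interp}, the sup-norm of $v_i$ and its H\"older constant of order $\beta\wedge1$ are $O(\log n)$. Hence the Kullback--Leibler divergence between $\pr_{f_i}$ and $\pr_{f_0}$ is $\mathrm{KL}_i=\frac12\|v_i/\sigma\|_2^2+o(1)$. Under $\pr_{f_0}$ the likelihood ratios $\mathcal L_i$ are independent, and $\E\mathcal L_i^r=\exp\{r(r-1)\mathrm{KL}_i\}$. Take $r\in(1,2]$ with $r(1-\eta)<1$. Independent centred variables satisfy $\E|\sum\xi_i|^r\le2\sum\E|\xi_i|^r$ \citep{vBE}, so
\[
\E\Big|\frac1N\sum_i\mathcal L_i-1\Big|^r\le CN^{(r-1)\{r(1-\eta)-1\}}\to0 .\qedhere
\]
\end{proof}

\subsection{Proofs for Section \ref{sec3}}

\begin{proof}[Proof of Proposition \ref{prop:cov}]
On each side of $t$, the process $Z(x)-Z(t)$ is a Brownian motion evaluated at a time not exceeding $\bar\sigma^2|x-t|$. A standard Brownian motion crosses the line $y\mapsto b(1+y)$ with probability $e^{-2b^2}$. Hence
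\[
\pr\Big(\sup_x\frac{|Z(x)-Z(t)|}{1+|x-t|}>b\bar\sigma\Big)\le4e^{-2b^2}.
\]
By \eqref{approx}, $\pr(\mu\notin\Cc_n(t))\le4e^{-2q^2}+o(1)=\alpha/2+o(1)$, uniformly in $\mu$ and $t$. If $\mu\in\Cc_n(t)$ and $e_n\le1$, then $|d(t)|\le\hat d_n^+(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\mu=\mu_n$, $\Delta=\Delta_n$ and $D_j=D_j(\Delta)$. By \eqref{Dbounds}, $\min_jD_j\to\infty$.

(1) Choose $\eta$ so small that $\tau'=(1-\eta)/(1+2\eta)^2>\tau$, and take $H$ from Lemma~\ref{lem:loc}. Let $R_j$ be the largest number with
\[
R_j\le\log n\qquad\text{and}\qquad(1+2\eta)^2R_j^{2\beta+1}\le2\sigma_j^2D_j .
\]
Then $\min_jR_j\to\infty$, and Lemma~\ref{lem:key} gives
\[
\sum_j\pr(E_{j,R_j})\le e^{-(\tau'-\tau)\min_jD_j}\,\Gamma_n(\Delta,\tau)+2\Lambda e^{-c(\log n)^{2\beta+1}}\to0 .
\]
Suppose that $e_n\le1$ and that none of these events occurs. Assume that some $t\in T_j$ and $f\in\Cc_n(t)$ satisfy $|f(t)-g(\mu)|\ge\Delta-3$. Lemma~\ref{lem:loc} with $a=\pm3$ gives $f^*\in\Sigma$ with
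\[
|f^*(t)-g(\mu)|\ge\Delta,\qquad\|f^*-\mu\|_2^2\le(1+\eta)^2R_j^{2\beta+1}<2\sigma_j^2D_j .
\]
This contradicts \eqref{defD}. Hence $\hat d_n^+\le1+(\Delta-3)+e_n<\Delta$.

(2) Let $N_k$ be the number of cells with $k-1<D_j\le k$. The sum $\sum_kN_ke^{-\tau(k-1)}$ is bounded away from zero, and only indices $k\ge\min_jD_j$ contribute. Since the tails of $\sum k^{-2}$ tend to zero, there is $k=k_n\to\infty$ with $N_k\ge k^{-2}e^{\tau(k-1)}$. From $N_k\le2\Lambda$ we get $k=O(\log n)$.

Choose $\eta$ with $(1+\eta)^3<\tau$. For each of these $N_k$ cells, take $f$ admissible in \eqref{defD} with $\|f-\mu\|_2^2\le R^{2\beta+1}$, where $R^{2\beta+1}=2(1+\eta)\sigma_j^2k$. Lemma~\ref{lem:loc} with $a=\pm1$ gives $f_j\in\Sigma$ such that
\[
\max_{T_j}|f_j-g(\mu)|\ge\Delta+1,\qquad \tfrac12\|(f_j-\mu)/\sigma\|_2^2\le\{(1+\eta)^3+o(1)\}k,
\]
and $f_j-\mu$ is supported on an interval of length at most $2HR=o(k)$ that meets $T_j$. By \eqref{supL2}, $d_\infty(f_j)\ge\Delta$. Moving $f_j$ along the segment towards $\mu$, we may assume that $d_\infty(f_j)=\Delta$. This preserves the bounds on the norm and the support.

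Each of the intervals meets $o(k)$ others. We can therefore select $N\ge N_k/k$ disjoint ones, and $\log N\ge(\tau-o(1))k$. Lemma~\ref{lem:mix} with $f_0=\mu$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eff}]
Put $\tau=(1+\eta)^{1/2}$. In the model with variance $(1+\eta)\sigma^2$, the sum \eqref{defG} with parameter $\tau$ equals $\Gamma_n(\Delta_n,1/\tau)$. Theorem~\ref{thm:main}(2), applied along subsequences, shows that this sum tends to zero. Now apply part (1).
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:nonG}]
Regard the likelihood ratios $\mathcal L_j$ of the selected functions $f_j$ as functions of $V_1,\dots,V_n$, and put $d\mathbb Q_j=\mathcal L_j\,d\pr$. The average of the $\mathbb Q_j$ is within $o(1)$ of $\pr$ in total variation. Let $\mathcal B_n$ be events with $\pr(\mathcal B_n)\to1$ on which the approximation error in Assumption~\ref{ass} is bounded by a deterministic sequence of order $o(n^{\beta/(2\beta+1)})$. There are indices $j_n$ with $\mathbb Q_{j_n}(\mathcal B_n)\to1$ and $\mathbb Q_{j_n}(\Ac_n)\ge\pr(\Ac_n)-o(1)$. Under $\mathbb Q_{j_n}$, the data follow model \eqref{model} with mean function $f_{j_n}$. The errors satisfy Assumption~\ref{ass} with the recentred variables $V_i$, since the approximation error is unchanged. Hence $\mathbb Q_{j_n}(\Ac_n)\le\alpha+o(1)$.
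\end{proof}

\subsection{Proofs for Section \ref{sec4}}

\begin{lemma}\label{lem:cell}
There are variables $\zeta_j^\pm\ge0$ and constants $c_1,C_1>0$, depending only on $\beta,L,M'$ and $\bar\sigma$, such that for all $\mu\in\Sigma$
\[
-\zeta_j^--Ce_n\le\hat m_j-m_j\le\zeta_j^++Ce_n,\qquad\E\zeta_j^-+\E(\zeta_j^-)^2\le C_1,\qquad\E\exp\{c_1(\zeta_j^+)^p\}\le C_1 .
\]
\end{lemma}

\begin{proof}
Let $\xi_{j,R}$ be the largest value of $|Z(J)|/|J|$ over the $\ell+1$ parts $J$ that define $P_{j,R}$. Then $\pr(\xi_{j,R}>x)\le Ce^{-cRx^2}$. By linearity and \eqref{approx}, we have $|P_{j,R}-\mu|\le b_\beta LR^\beta+C\xi_{j,R}+Ce_n$ on $T_j$. The first assertion therefore holds with
\[
\zeta_j^-=C\sum_R\xi_{j,R},\qquad\zeta_j^+=M'\Lambda^\beta\wedge\min_R\{2b_\beta LR^\beta+C\xi_{j,R}\}.
\]
The $L^2$-norm of $\zeta_j^-$ is at most $C\sum_RR^{-1/2}\le C$. For $C\le x\le M'\Lambda^\beta$ there is an admissible $R\ge cx^{1/\beta}$ with $2b_\beta LR^\beta\le x/2$. Thus $\pr(\zeta_j^+>x)\le Ce^{-cx^p}$.
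\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CI}]
We work on the event $Ce_n\le1$ and absorb this term into $\zeta_j^\pm$.

(1) For $a\in\{1,2\}$, let $\pi_j$ be the probability weights proportional to $e^{am_j}$. By Jensen's inequality,
\[
-a\sum_j\pi_j\zeta_j^-\le\log\frac{\sum_je^{a\hat m_j}}{\sum_je^{am_j}}\le\log\sum_j\pi_je^{a\zeta_j^+}.
\]
Both bounds have absolute expectation at most $C$. Moreover, $\log(\sum_je^{2m_j}/\sum_je^{m_j})=d_\infty-\Omega_n$. Hence $\hat l_1=d_\infty-\Omega_n+O_\pr(1)$ and $\pr(\hat l_1>d_\infty)\le C/K+o(1)$.

For $\hat l_2$, let $y_0\ge0$ be such that the weights $\pi_j=\exp\{-c_1(y_0+z_j^0)^p/2\}$ sum to one. Then
\[
\pr\big(\hat m>d_\infty+(y_0\vee K)\big)\le C_1\sum_je^{-c_1\{(y_0\vee K)+z_j^0\}^p}+o(1)\le C_1e^{-c_1K^p/2}+o(1).
\]
Since $\hat y\ge K$, this settles the case $y_0\le K$. Let $y_0>K$ and $\hat m\le d_\infty+y_0$. By Markov's inequality, with probability at least $1-2C_1/K$ the cells with $\zeta_j^-\le y_0$ have total weight at least $1/2$. For these cells $y_0+\hat m-\hat m_j\le3(y_0+z_j^0)$. For large $K$ it follows that
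\[
\exp\{-(y_0+\hat m-\hat m_j)^p/K\}\ge\pi_j^{1/2}>2\pi_j .
\]
The sum defining $\hat y$ then exceeds one at $y_0$, so $\hat y\ge y_0$ and $\hat l_2\le d_\infty$. Altogether, $\pr(\hat d_n^->d_\infty)\le\alpha/2+o(1)$ for large $K$, uniformly over $\Sigma$. Proposition~\ref{prop:cov} now gives honesty.

(2) For $z\ge0$, distinguishing whether $\zeta_j^+\le z/2$ shows that
\[
\E\exp\{-(z-\zeta_j^+)_+^p/K\}\le Ce^{-2c_2z^p}
\]
for some $c_2>0$. By \eqref{Dbounds} there is $\tau_0\in(0,1)$ such that $\tau_0D_j(\Delta)\le c_2z_j^p$ whenever $z_j\le\log n$. Let $a_n\to\infty$ be arbitrary and put $y=\delta_n(\tau_0)+a_n$. Then $\Gamma_n(d_\infty+y,\tau_0)<1$, so Theorem~\ref{thm:main}(1) gives $\pr(\hat d_n^+<d_\infty+y)\to1$.

An extremal cell shows that $\hat m\ge d_\infty-a_n$ with probability tending to one. On this event $2y+\hat m-\hat m_j\ge(y+z_j^0-\zeta_j^+)_+$. Furthermore,
\[
\sum_j\E\exp\{-(y+z_j^0-\zeta_j^+)_+^p/K\}\le Ce^{-c_2y^p}\Gamma_n(d_\infty+y,\tau_0)+C\Lambda e^{-2c_2(\log n)^p}\to0 .
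\]
Thus $\hat y\le2y$ and $\lambda(\hat I_n)\le3\delta_n(\tau_0)+4a_n$ with probability tending to one. As $a_n$ was arbitrary, the upper bound follows.

For the lower bound we pass to subsequences. Suppose first that $\delta_n(\tau)\to\infty$. Apply Theorem~\ref{thm:main}(2) with $\Delta_n=d_\infty+\theta\delta_n(\tau)$, $\theta\in(0,1)$, and $\Ac_n=\{\Delta_n\notin C_n\}$. Integration over $\theta$ and Fatou's lemma give $\liminf\E\lambda(C_n)/\delta_n(\tau)\ge1-\alpha$.

Suppose now that $\delta_n(\tau)$ is bounded. Add a bump of height $2z$ at an extremal point, as in \eqref{Dbounds}, and shrink it. This gives $f\in\Sigma$ with $d_\infty(f)=d_\infty+z$ and Kullback--Leibler divergence at most $Cz^p+o(1)$ from $\mu_n$. By Pinsker's inequality, $\liminf\pr(d_\infty+z\in C_n)\ge(1-\alpha)/2$ for all $z\in(0,c)$. Integration over $z$ completes the argument.

(3) Write $\delta=\delta_n$ and $D_j^\theta=D_j(d_\infty+\theta\delta)$. By \eqref{reg}, $\delta\to\infty$ and $\Omega_n=o(\delta)$.

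We first discard the cells far below the maximum. Since $\Gamma_n(d_\infty+2\delta,1)<1$, \eqref{Dbounds} shows that at most $e^{C\delta^p}$ cells have $z_j^0\le\delta$. Hence
\[
\Psi_n(2)\le e^{C\delta^p}+e^{-\delta}\Psi_n(1)=e^{C\delta^p}+e^{\Omega_n-\delta}\Psi_n(2),
\]
and so $\Psi_n(1)=e^{\Omega_n}\Psi_n(2)\le e^{C\delta^p}$. For a large constant $H$, and for all $\theta>0$ and $\tau\ge1/2$, \eqref{Dbounds} now yields
\begin{equation}\label{deep}
\sum_{j:\,z_j^0>H\delta}e^{-\tau D_j^\theta}\le e^{-c(H\delta)^p}\Psi_n(1)\to0 .
\end{equation}

Next let $z_j^0\le H\delta$ and $0<\theta<\theta'\le2$. Then $D_j^{\theta'}\le C\delta^p$. By \eqref{supL2}, the near-minimisers $f$ for $D_j^{\theta'}$ satisfy $\|f-\mu\|_\infty\le C_2\delta$, where we may assume $C_2\ge8$. Put $\eps=(\theta'-\theta)/C_2\le1/4$. The function $f-\eps(f-\mu)$ lies in $\Sigma$ and is admissible for $D_j^\theta$. Hence $D_j^\theta\le(1-\eps)^2D_j^{\theta'}$. Together with \eqref{deep}, this gives
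\begin{align*}
\Gamma_n\big(d_\infty+\theta'\delta,(1-\eps)^2\big)&\le\Gamma_n(d_\infty+\theta\delta,1)+o(1)\le1+o(1)&&\text{if }\theta>1,\\
\Gamma_n\big(d_\infty+\theta\delta,(1-\eps)^{-2}\big)&\ge\Gamma_n(d_\infty+\theta'\delta,1)-o(1)\ge1-o(1)&&\text{if }\theta'<1.
\end{align*}
The first line and Theorem~\ref{thm:main}(1) show that $\hat d_n^+\le d_\infty+(1+o_\pr(1))\delta$. By part (1), $\hat d_n^-\ge d_\infty-o_\pr(\delta)$. The second line and Theorem~\ref{thm:main}(2) give the lower bound for $\theta\in(0,1)$. For $\theta=0$ it is the definition of honesty.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
We use the original units. Let $\psi_\nu(y)=\sum_je^{-y(d_\infty-m_j)}$, where the sum is over the cells of the grid with spacing $2^{-\nu}$. This function is non-increasing, and $1\le\psi_\nu\le2^\nu$ and $\psi_{\nu+1}\le2\psi_\nu$. Put $G_\nu=\log\psi_\nu(2^{(\nu-1)\beta})$ and $r=\lceil1+1/\beta\rceil$. If the sample size $n$ uses this grid, then $2^{(\nu-1)\beta}\le1/s_n$ and $2/s_n\le2^{(\nu+r-1)\beta}$. Therefore
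\[
\Omega_n\le G_\nu-\log\psi_\nu(2^{(\nu+r-1)\beta})\le G_\nu-G_{\nu+r}+r\log2 .
\]
The right-hand side is non-negative for every $\nu$, and its sum over $\nu\le C\log N$ telescopes to $O(\log N)$. The sum of $1/n$ over the sample sizes using a given grid is bounded. This proves the first claim. By Markov's inequality, the set of $n$ with $\Omega_n>(\delta_n/s_n)^{1/2}$ has logarithmic density zero.
\end{proof}

\begin{lemma}\label{lem:expl}
Let $\mu\in\vartheta\Sigma$. Consider cells with $1\le z_j=\Delta-m_j\le\log n$ whose neighbourhood $U$ of radius $(\log n)^{2/\beta}$ lies in $[0,\Lambda]$. If the seminorm of $\mu$ on $U$ tends to zero uniformly over these cells, then, uniformly,
\[
D_j(\Delta)=(1+o(1))\frac{(z_j/A_\beta)^p}{2\sigma_j^2L^{1/\beta}}
=(1+o(1))\Big(\frac{z_j}{A_\beta\rho_n(\sigma_j^2)}\Big)^p\log\Lambda .
\]
\end{lemma}

\begin{proof}
By scaling, every function on $\R$ satisfies $|v(t)|^p\le A_\beta^p[v]^{1/\beta}\|v\|_2^2$. Fix a small $\eta>0$.

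Let $f$ be a near-minimiser in \eqref{defD}, and put $v=f-\mu$ and $R^{\beta+1/2}=\|v\|_2$. Then $R\le C(\log n)^{1/\beta}$ by \eqref{Dbounds}, and $|v(t)|\ge z_j$ for some $t\in T_j$. On $U$ the seminorm of $v$ is at most $L+\eta$. By \eqref{interp} and Lemma~\ref{lem:cut} with $f_0=0$, the function $\chi((\cdot-t)/R)v$ has seminorm at most $L+2\eta$ on $U$. It is supported inside $U$, so the same bound holds on $\R$. Hence $z_j^p\le A_\beta^p(L+2\eta)^{1/\beta}\|v\|_2^2$.

Conversely, Lemma~\ref{lem:cut} shows that $A_\beta$ is approached by functions of compact support. Rescaling one of them gives $v$ with $v(t)=z_j$ at a point $t\in T_j$ where $|d(t)|=m_j$, and with
\[
[v]\le L-\eta,\qquad\|v\|_2^2\le(1+\eta)(z_j/A_\beta)^p(L-\eta)^{-1/\beta}.
\]
Its support has length $O(z_j^{1/\beta})$, and $\|v^{(\ell)}\|_\infty=O(z_j^{\gamma/\beta})$. The H\"older quotient of $\mu\pm v$ is at most $L-\eta+o(1)$ for two points in $U$, and at most $\vartheta L+o(1)$ for all other pairs. So $\mu\pm v\in\Sigma$, and one of the two signs is admissible in \eqref{defD}.
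\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:expl}]
Let $\Delta=d_\infty+\theta A_\beta\rho_n(\sigma_\mu^2)$ with $\theta>0$. By \eqref{Dbounds}, the cells with $z_j>\log n$ contribute $o(1)$ to $\Gamma_n(\Delta,1)$, and so does any collection of $\Lambda^{o(1)}$ cells. In the original units, the cells with $z_j\le\log n$ lie within $o(1)$ of $\Ec$. Their number near $E_i$ is $\Lambda^{(1-\beta/\kappa_i)_++o(1)}$. We may thus ignore the components with $\kappa_i\le\beta$, as well as the cells within $(\log n)^{2/\beta}$ of $0$ or $\Lambda$.

Lemma~\ref{lem:expl} applies to the remaining cells. Indeed, if $\beta$ is not an integer, then $\mu^{(\ell)}$ is Lipschitz and $\gamma<1$. If $\beta$ is an integer, then $\mu^{(\beta)}$ is continuous, and it vanishes on $E_i$ because $\kappa_i>\beta$. Near such an $E_i$ there are $\Lambda^{1-\beta/\kappa_i+o(1)}$ cells with $z_j^0\le1$ and $\sigma_j\ge\max_{E_i}\sigma-o(1)$. The contribution of $E_i$ is therefore $\Lambda^{b_i+o(1)}$, where
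\[
b_i=1-\frac\beta{\kappa_i}-\frac{\theta^p\sigma_\mu^2}{\max_{E_i}\sigma^2}.
\]
All $b_i$ are negative if $\theta>1$, and one is positive if $\theta<1$. This gives the formula for $\delta_n$. Finally, $\Psi_n(1)$ and $\Psi_n(2)$ are both of exact order $\Lambda^{1-\beta/\max_i\kappa_i}$, so $\Omega_n=O(1)$.
\end{proof}

\subsection{Proofs for Section \ref{sec5}}

\begin{proof}[Proof of Theorem \ref{thm:time}]
We apply Theorem~\ref{thm:main} to $[x_0,t^*-u]$, where $u$ is given in the original units. If the test \eqref{test} rejects on this interval, then $\hat t_n\ge t^*-u$.

(1) Let $u=(a_ns_n)^{1/\kappa}$, where $a_n\to\infty$ arbitrarily slowly. Then $\min_jz_j\to\infty$. Since $s_n^{1/\kappa}\le h_n$, at most $Cz^{1/\kappa}$ cells have $z_j\le z$, for $z\ge1$. By \eqref{Dbounds}, $\Gamma_n(\Delta,1/2)\to0$.

(2) Let $u=\theta u_n$ and $\rho=A_\beta\rho_n((1-\beta/\kappa)\sigma^2(t^*))$. Then $\min_jz_j\sim\theta^\kappa\rho$. The number of cells with $z_j\le\log n$ is $\Lambda^{1-\beta/\kappa+o(1)}$. The same holds for the number with $z_j\le\theta'^\kappa\rho$, for any $\theta'>\theta$. As in the preceding proof, Lemma~\ref{lem:expl} gives
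\[
\Gamma_n(\Delta,\tau)=\Lambda^{(1-\beta/\kappa)(1-\tau\theta^{\kappa p})+o(1)}+o(1).
\]
For $\theta>1$, part (1) of Theorem~\ref{thm:main} applies. For $\theta<1$, use part (2) with $\Ac_n=\{\tilde t_n>t^*-u\}$. A function with maximal deviation $\Delta$ on $[x_0,t^*-u]$ has its first relevant deviation in this interval, so it gives $\Ac_n$ probability at most $\alpha+o(1)$.
\end{proof}

\subsection{Proofs for Section \ref{sec6}}

\begin{proof}[Proof of Theorem \ref{thm:minimax}]
(3) The choice $G=0$ gives $B_\beta\ge A_\beta$. The upper bound follows from $F(0)\le(F-G)(0)$ and $[F-G]\le2$. Let $\beta\le1$. Then $F-G\ge(F(0)-|\cdot|^\beta)_+$ wherever the right-hand side is positive. That function has seminorm at most one, so $F(0)\le A_\beta$.

Let $\beta>2$. Take an even function $v$ of compact support with $[v]\le2$, $\|v\|_2\le1$ and $v(0)$ close to $2^{1/(2\beta+1)}A_\beta$. Put $G(x)=\{v(0)-v(x)\}/2-bx^2$ and $F=G+v$. Quadratic polynomials have seminorm zero, so $[F],[G]\le1$. Since $v'(0)=0$ and $v''$ is bounded, $G\le0$ for large $b$. Finally, $F(0)=v(0)$.

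(1) The proof of Proposition~\ref{prop:cov} shows that $\pr(\hat d_n^+\ge d_\infty)\to1$, uniformly over $\Sigma$. It remains to prove that $\hat d_n^+\le d_\infty+(2+o_\pr(1))r_n$, uniformly. Fix $\eta\in(0,1/2)$ and a large constant $H$, specified below. Define $R$ by $R^{2\beta+1}=2(1+2\eta)\sigma_T^2\log\Lambda$.

To the $O(R)$ cells within $2HR$ of an endpoint of $T$, apply Lemma~\ref{lem:key} with $\sqrt R$ in place of $R$. By \eqref{interp}, with probability tending to one we have $|f(t)-\mu(t)|\le CR^{\beta/2}=o(r_n)$ for all $t$ in these cells and all $f\in\Cc_n(t)$.

For the other cells, Lemma~\ref{lem:key} and a union bound show that, with probability tending to one, $\|f-\mu\|_{I(t,HR)}\le R^{\beta+1/2}$ for all $t$ and all $f\in\Cc_n(t)$. Fix such a pair and a sign, and put
\[
F(x)=R^{-\beta}\big\{\pm(f(t+Rx)-g(\mu))-d_\infty\big\},\qquad G(x)=R^{-\beta}\big\{\pm d(t+Rx)-d_\infty\big\}.
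\]
On $[-H,H]$ we have $[F],[G]\le L$ and $G\le0$, and $v=F-G$ has $L^2$-norm at most one. By \eqref{interp}, $|v^{(k)}(0)|\le C$ for $k\le\ell$, with $C$ independent of $H$. We claim that
\begin{equation}\label{claim}
F(0)\le B_\beta(L+\eta)^{1/(2\beta+1)}.
\end{equation}
If $\beta>2$, Lemma~\ref{lem:cut} gives $[\chi v]\le2(L+\eta)$. Then $F(0)\le v(0)\le A_\beta\{2(L+\eta)\}^{1/(2\beta+1)}$, which is \eqref{claim} by part (3).

Let $\beta\le2$. We may assume that $F(0)>0$, and then $-C\le G(0)\le0$. If $\ell=1$, the inequalities $G(\pm1)\le0$ also give $|G'(0)|\le C+L$. So the derivatives of $F$ and $G$ at zero, up to order $\ell$, are bounded independently of $H$. Lemma~\ref{lem:cut} gives $[\chi F],[\chi G]\le L+\eta$. Since $\chi G\le0$, \eqref{claim} follows from the definition of $B_\beta$ by scaling. In both cases we choose $H$ such that $(-H,H)$ contains the support of $\chi$.

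Thus $\hat d_n^+\le d_\infty+B_\beta(L+\eta)^{1/(2\beta+1)}R^\beta+o(r_n)$ with probability tending to one. As $B_\beta L^{1/(2\beta+1)}R^\beta=2(1+2\eta)^{1/p}r_n$ and $\eta$ is arbitrary, (1) follows.

(2) \emph{Upper bound.} By Lemma~\ref{lem:cell}, $\sup_\Sigma\E(\hat m-d_\infty)^2\le C(\log\Lambda)^{2/p}\le Cr_n^2$. Project the estimator $\hat d_n^+-r_n$ onto $[\hat m-br_n,\hat m+br_n]$, where $b$ is a constant. If this interval contains $d_\infty$, the error does not increase and is at most $2br_n$. Otherwise the error is at most $2|\hat m-d_\infty|$. By (1), the maximal risk is at most $(1+C/b+o(1))r_n$. Now let $b\to\infty$.

\emph{Lower bound.} Fix $\eta\in(0,1/3)$. By Lemma~\ref{lem:cut} there is a pair $F,G$ of compact support that is admissible in the definition of $B_\beta$ and satisfies $F(0)\ge(1-\eta)B_\beta$. Put $F_n=Lb_n^\beta F(\cdot/b_n)$ and $G_n=Lb_n^\beta G(\cdot/b_n)$, where $L^2b_n^{2\beta+1}=2(1-3\eta)\sigma_T^2\log\Lambda$.

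By symmetry we may assume that $c_0\le0$. In the original units, choose a short interval $J\subset T$ on which $\sigma^2\ge(1-\eta)\sigma_T^2$, and a smooth function $\varphi$ with values in $[0,1]$ such that $\varphi=1$ on $J$ and $\int|w|\varphi\le1/4$. Let $\mu_0=a\varphi$, with $a>0$ so small that $\mu_0\in\frac12\Sigma$. Every $f$ that is sufficiently close to $\mu_0$ in the sup-norm then satisfies $d_\infty(f)=\max_Tf-g(f)$.

Return to the rescaled units. Place $N\asymp\Lambda/b_n$ points $y_i$ with spacing $Hb_n$ in the middle third of $J$, and put
\[
f_0=\mu_0+\sum_iG_n(\cdot-y_i),\qquad f_i=f_0+(F_n-G_n)(\cdot-y_i).
\]
For a large constant $H$, the supports are so far apart that the H\"older quotients of these functions are at most $L$ for two points in $J$. For all other pairs they are at most $L/2+o(1)$. Thus $f_0,\dots,f_N\in\Sigma$. Since $G_n\le0$, \eqref{supL2} gives
\[
d_\infty(f_i)-d_\infty(f_0)\ge\omega_n:=F_n(0)-o(1),\qquad F_n(0)\ge2(1-\eta)(1-3\eta)^{1/p}r_n .
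\]
Lemma~\ref{lem:mix} applies because $\log N\sim\log\Lambda$. Every estimator $\tilde d_n$ therefore satisfies
\[
\E_{f_0}\big(\tilde d_n-d_\infty(f_0)\big)_++\frac1N\sum_{i=1}^N\E_{f_i}\big(d_\infty(f_0)+\omega_n-\tilde d_n\big)_+\ge(1-o(1))\,\omega_n .
\]
The left-hand side is at most twice the maximal risk. Letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
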